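\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{definition}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newenvironment{pf}{\noindent{\it Proof.}}{$\blacksquare$\medskip}

\begin{document}

\title{A short construction of wild knots as limit sets of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boege, Hinojosa and Verjovsky that, for $n=1,\ldots,5$, infinitely many inequivalent wild knots $\Sp^n\hookrightarrow\Sp^{n+2}$ are limit sets of geometrically finite Kleinian groups. Our groups are generated by the reflections in at most $n+2$ hyperplanes and in one chain of spheres strung along a knotted arc of $\R^3$.
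\end{abstract}

\section{Introduction}

Kleinian groups have been a source of irregular sets ever since Poincar\'e saw that deforming a Fuchsian group turns its limit circle into a non-smooth curve. In higher dimensions a limit set also has room to be knotted. Let $\Gamma$ be a discrete group of M\"obius transformations of $\Sp^{n+2}$, acting by isometries on the hyperbolic space bounded by this sphere. The orbits in hyperbolic space accumulate on the {\it limit set} $\Lambda\subset\Sp^{n+2}$. Its complement $\Omega=\Sp^{n+2}-\Lambda$ is the {\it discontinuity set}, and $\Gamma$ is {\it Kleinian} when $\Omega\neq\emptyset$.

One may ask for which $n$ the limit set of a geometrically finite group can be a wildly knotted $n$-sphere. For $n=1$ there are examples of Maskit \cite{maskit}, of Gromov, Lawson and Thurston \cite{GLT} and of Hinojosa \cite{H1}, among others, and for $n=2$ of Belegradek \cite{bel} and Hinojosa \cite{H2}; see also the survey \cite{kap}. Apanasov \cite{apa} states a result for ribbon knots of every dimension $n\geq2$. He builds the required block groups explicitly for $n=2$, and takes them as given for larger $n$. The theorem of Boege, Hinojosa and Verjovsky \cite{BHV} provides infinitely many examples for each $n\leq5$. Their argument uses the right-angled polyhedra of \cite{PV}, a theorem placing smooth knots in the $n$-skeleton of a cubulation, a regular neighborhood theorem for unions of balls, unknotting in codimension three, and the monodromy of fibered knots.

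In this paper we prove the theorem of \cite{BHV} without any of these tools. The point is that all the knotting can be done in $\R^3$. We take a knotted arc $K\subset\R^3$ and a small simplex $A\subset\R^{n-1}$, cover $K\times A$ by a single chain of balls, and use the walls of $A$ as additional mirrors. The same formulas serve for all $n\leq5$. Only consecutive balls meet, so the chain can be straightened without changing any angle, and the straight chain has a round sphere as its limit set. We never have to determine the topology of $\Omega$. Folding $\Omega$ onto a fundamental domain shows that it retracts, up to homotopy, onto the complement of $K$. This gives wildness at once and, with a homology formula of Davis, infinitely many knot types.

Several ideas come from earlier work. Necklaces of mirrors are used in \cite{maskit, H1, H2, BHV}. The plan of bending a lattice, comparing limit sets, and detecting knottedness in the homology of a cyclic covering is that of Apanasov \cite{apa}, which is the closest work in method. The comparison of limit sets is a special case of Tukia's theorem \cite{tukia}; we prove the case we need. Spreading wildness to every point by the group action is a standard device \cite{apa, H1}. The straight chains are assembled from Coxeter polyhedra with few facets, of the kind studied in \cite{roberts}, and we claim no novelty for them. Our contribution is the flexible chain of section 3 and the finiteness argument of section 6.

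Section 2 collects the classical results that we quote. Section 3 describes the chain of balls, and section 4 shows that the limit set is a sphere. We prove in section 5 that this sphere is wild, and in section 6 that infinitely many types occur.

\section{Preliminaries}

An {\it $n$-knot} is a subset $\Lambda\subset\Sp^{n+2}$ homeomorphic to $\Sp^n$. Two knots are {\it equivalent} if a homeomorphism of $\Sp^{n+2}$ carries one to the other. A knot is {\it locally flat at} $z\in\Lambda$ if $z$ has a neighborhood $V$ with $(V,V\cap\Lambda)\cong(\R^{n+2},\R^n)$. Smooth and polyhedral knots have such points, so a knot that is locally flat nowhere is {\it wild} in each of the usual senses.

We write $\Sp^{n+2}=\R^{n+2}\cup\{\infty\}$ and use the upper half-space $\Hy=\R^{n+2}\times(0,\infty)$, whose last coordinate is the {\it height}. The following facts about a discrete group $\Gamma$ are standard \cite{ratcliffe}. It acts properly discontinuously on $\Hy\cup\Omega$. If $X\subset\Omega$ is compact, every neighborhood of a limit point contains a translate $gX$. If $\Lambda$ has more than one point, the closure of its convex hull $C\subset\Hy$ meets $\Sp^{n+2}$ exactly in $\Lambda$. Finally, a reflection group with a finite-sided fundamental polyhedron is geometrically finite.

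In the next statement, half-spaces of $\R^{n+2}$ count as round balls, and the {\it angle} between two overlapping balls is the dihedral angle of the region outside both.

\begin{theo}[Poincar\'e; see {\cite[Theorem 2]{vinberg}}, {\cite[\S6.4]{davisbook}}]\label{poincare}
Consider finitely many open round balls whose closures do not cover $\Sp^{n+2}$, and let $S$ be the set of reflections in their boundaries. Suppose that the balls of any two distinct $s,t\in S$ are disjoint or make an angle $\pi/m_{st}$, where $m_{st}\geq2$ is an integer. Let $P\subset\Hy$ be the complement of the open hyperbolic half-spaces spanned by the balls, and $\overline P$ its closure in $\Hy\cup\Sp^{n+2}$. Then:
\begin{enumerate}
\item The group $\Gamma=\langle S\rangle$ is discrete, with defining relations $s^2=1$ and $(st)^{m_{st}}=1$.
\item The chambers $gP$, $g\in\Gamma$, cover $\Hy$ and have disjoint interiors.
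\item Each orbit meets $\overline P$ at most once, and the stabilizer of a point of $\overline P$ is generated by the elements of $S$ that fix it.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[III.H.3.9]{BH}}]\label{qi}
Quasi-isometric proper geodesic Gromov hyperbolic spaces have homeomorphic boundaries.
\end{theo}

Given a Coxeter system $(\Gamma,S)$ and a space $E$ with closed subsets $E_s$, $s\in S$, let $\U(\Gamma,E)$ be the quotient of $\Gamma\times E$ by the identifications $(g,z)\sim(gs,z)$ for $z\in E_s$. Homology has integer coefficients throughout.

\begin{theo}[Davis \cite{davis}, {\cite[\S8.1]{davisbook}}]\label{davis}
If $E$ is a CW complex and the $E_s$ are subcomplexes, then
$$
H_*(\U(\Gamma,E))\cong\bigoplus_{g\in\Gamma}H_*\Big(E,\bigcup_{s\in T(g)}E_s\Big),
$$
where $T(g)$ is the set of $s\in S$ for which $gs$ has smaller word length than $g$.
\end{theo}

\section{A chain of balls in $\R^{n+2}$}

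\subsection{Threads in $\R^3$}

\begin{definition}
A {\rm thread} in the slab $Z=\R^2\times[0,c]$ is a polygonal arc $K\subset Z$ with successive vertices $v_0,\ldots,v_N$, $N\geq2$, such that
\begin{enumerate}
\item $|v_j-v_{j-1}|=\sqrt3$, and $|v_i-v_j|\geq3$ whenever $|i-j|\geq2$;
\item $v_0$ lies on the lower boundary plane of $Z$, $v_N$ lies on the upper one, and the other vertices are at distance at least $\sqrt3$ from both.
\end{enumerate}
\end{definition}

The {\it straight thread} with $N$ edges has vertices $(0,0,j\sqrt3)$.

\begin{lem}\label{thread}
For every smooth knot in $\Sp^3$ there are a thread $K\subset Z$ and a copy $X\subset Z-K$ of the compact exterior of the knot, such that $X$ is a deformation retract of $Z-K$ and $\operatorname{dist}(X,K)\geq\sqrt2$.
\end{lem}

\begin{pf}
Tie the knot in a smooth arc that crosses a slab and is vertical near its ends. Inscribe a polygon so fine that it has the same knot type, its end edges are vertical, and its angles are at least $2\pi/3$. Keeping the directions of the edges, change their lengths slightly so that they become rational multiples of $\sqrt3$, and move the upper plane to the new endpoint. Let $X$ be a large box $[-L,L]^2\times[0,c]$ minus an open regular neighborhood of the arc.

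Now dilate everything by a large integer that clears the denominators, and cut the edges into pieces of length $\sqrt3$. Non-consecutive vertices on one original edge, or on two adjacent ones, are at distance at least $3$ by the law of cosines. The other vertices of an end edge are at distance at least $\sqrt3$ from the plane where it ends. All the remaining distances to be checked are bounded below by a positive constant times the dilation factor.
\end{pf}

\subsection{The balls and their angles}

Fix $n\in\{1,\ldots,5\}$ and a thread $K\subset Z$. Write points of $\R^{n+2}=\R^3\times\R^{n-1}$ as $(y,x)$, with the convention that $x_i=0$ for $i\geq n$. Put
$$
A=\{x\in\R^{n-1}:\ |x_1|+x_2\leq\tfrac12,\ \ x_2\geq x_3\geq x_4\geq0\},\qquad Q=Z\times A.
$$
The set $A$ is a point for $n=1$ and an interval for $n=2$. For $n\geq3$ it is a simplex with outward normals
\begin{equation}\label{normals}
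e_2+e_1,\quad e_2-e_1,\quad e_{i+1}-e_i\ \ (2\leq i\leq n-2),\quad -e_{n-1}.
\end{equation}
The {\it ends} of $Q$ are the two hyperplanes $y_3=0$ and $y_3=c$. Its {\it sides} are the hyperplanes through its other facets. Let $B_j$ be the open ball of radius $r$ centered at $(v_j,a_j)$, where
$$
a_j=\tfrac{(-1)^j}{2}e_1,\ \ r=\sqrt2\quad\text{if }n\geq2,\qquad\qquad a_j=0,\ \ r=\sqrt{3/2}\quad\text{if }n=1.
$$

\begin{lem}\label{slice}
For $x\in A$, the slice $\{y:(y,x)\in B_j\}$ is an open ball centered at $v_j$ whose radius lies in $[1,\sqrt2]$. In particular the balls $B_j$ cover $K\times A$.
\end{lem}

\begin{pf}
The first claim is clear for $n=1$. For $n\geq2$ the squared radius is $2-|x-a_j|^2$. Since $0\leq x_2\leq\frac12$,
$$
|x-a_j|^2\leq(|x_1|+\tfrac12)^2+3x_2^2\leq(1-x_2)^2+3x_2^2=1-2x_2(1-2x_2)\leq1.
$$
The second claim follows because every point of $K$ is within $\sqrt3/2<1$ of a vertex.
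\end{pf}

This inequality is where $n\leq5$ is needed.

\begin{lem}\label{angles}
The balls $B_0,\ldots,B_N$ and the open half-spaces outside the facets of $Q$ satisfy the hypotheses of Theorem \ref{poincare}. Which pairs overlap, and at what angles, depends only on $n$ and $N$.
\end{lem}

\begin{pf}
The closures do not cover $Q$, which is unbounded and has interior points. There are four kinds of pairs.

{\it Two balls.} Consecutive centers have squared distance $3+|a_j-a_{j-1}|^2=2r^2$, so consecutive balls are orthogonal. Non-consecutive balls have disjoint closures, as $3>2\sqrt2$.

{\it A ball and an end.} The balls $B_0$ and $B_N$ are centered on the lower and upper ends respectively, which gives right angles. In all other cases the closed ball misses the end, as $\sqrt3>r$.

{\it A ball and a side.} Here $n\geq2$ and $a_j$ is a vertex of $A$, so all sides but one pass through the center of $B_j$. The remaining side is at distance $d=1$ from the center if $n=2$, and $d=1/\sqrt2$ if $n\geq3$. The angle is $\arccos(d/r)$, which is $\pi/4$ or $\pi/3$.

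{\it Two hyperplanes.} The ends are parallel to each other and orthogonal to the sides. Two sides are parallel if $n=2$, and make an angle $\pi/2$, $\pi/3$ or $\pi/4$ if $n\geq3$, by (\ref{normals}).
\end{pf}

\section{Construction of a knot as limit set}

The rest of the paper proves the following theorem of \cite{BHV}.

\begin{theo}\label{main}
For each $n\in\{1,2,3,4,5\}$, infinitely many pairwise inequivalent wild $n$-knots in $\Sp^{n+2}$ occur as limit sets of geometrically finite Kleinian groups.
\end{theo}

Given a thread $K$, let $S$, $\Gamma$ and $P$ be the reflections, the group and the polyhedron provided by Lemma \ref{angles} and Theorem \ref{poincare}. As $S$ is finite, $\Gamma$ is geometrically finite. We have $\overline P\cap\Sp^{n+2}=D\cup\{\infty\}$, where
$$
D=Q-(B_0\cup\cdots\cup B_N).
$$
Let $D_s$ be the set of points of $D$ fixed by $s\in S$. Let $W\subset\Gamma$ be the Euclidean group generated by the reflections in the facets of $Q$. It preserves the height and the coordinates $y_1,y_2$. Since $WQ=\R^{n+2}$, the set $WP$ contains every point of height at least $2$. Since $W$ contains a nontrivial translation, $\infty\in\Lambda$.

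\subsection{Description of the discontinuity set}

\begin{lem}\label{omega}
The sets $gD$, $g\in\Gamma$, form a locally finite closed covering of $\Omega$, and the map $(g,z)\mapsto gz$ induces a homeomorphism $\U(\Gamma,D)\to\Omega$. In particular $\Gamma$ is Kleinian and $\overline P\cap\Lambda=\{\infty\}$.
\end{lem}

\begin{pf}
Let $z=(y,x)\in D$. We first find a point of $\Hy$ fixed by all the $s\in S$ that fix $z$. The point $z$ lies on at most two of the spheres $\partial B_j$.
\begin{itemize}
\item If it lies on none, take $(y,x,1)$.
\item If it lies only on $\partial B_j$, take $(v_j,x,|y-v_j|)$. An end through $z$ passes through the center of $B_j$, so its reflection also fixes this point.
\item If it lies on $\partial B_{j-1}$ and $\partial B_j$, then it lies on no end. By Lemma \ref{slice}, the triangle $y\,v_{j-1}v_j$ has two edges with lengths in $[1,\sqrt2]$ and one of length $\sqrt3$, so it is nondegenerate. Take $(y^*,x,|y-y^*|)$, where $y^*$ is the orthogonal projection of $y$ to the line $v_{j-1}v_j$.
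\end{itemize}
Hence the stabilizer $\Gamma_z$ is finite. Near $z$, the set $\overline P$ coincides with the fundamental chamber of the finite reflection group $\Gamma_z$. So the chambers $g\overline P$, $g\in\Gamma_z$, fill an open neighborhood of $z$ in $\Hy\cup\Sp^{n+2}$, and no other chamber meets this neighborhood. Thus $z\in\Omega$, and the family $\{gD\}$ is locally finite at the points of $\Gamma D$.

Conversely, let $z\in\Omega$. By proper discontinuity, the geodesic ray from an interior point of $P$ to $z$ meets only finitely many mirrors of $\Gamma$. It therefore ends in one chamber $gP$. As $g\infty\in\Lambda$, we get $z\in gD$.

The map $\U(\Gamma,D)\to\Omega$ is now a continuous bijection by Theorem \ref{poincare}(3), and it is closed by local finiteness.
\end{pf}

\subsection{Description of the limit set}

\begin{theo}\label{sphere}
For every thread $K$, the limit set $\Lambda$ is homeomorphic to $\Sp^n$.
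\end{theo}

\begin{pf}
We mark with a prime the objects that belong to the straight thread with the same number of edges. By Lemma \ref{angles} and Theorem \ref{poincare}(1), matching the generators defines an isomorphism $g\mapsto g'$ from $\Gamma$ to $\Gamma'$.

\smallskip
{\it First step: $\Lambda'$ is a round $n$-sphere.} The sphere $\Sigma=\{y_1=y_2=0\}\cup\{\infty\}$ is $\Gamma'$-invariant, so it contains $\Lambda'$. Since $\Sigma\cap Q'=K'\times A$, Lemma \ref{slice} shows that $\Sigma$ misses $D'$. It then misses $\Omega'=\Gamma'D'$, and so $\Lambda'=\Sigma$.

\smallskip
{\it Second step: a model for the convex hull $C$ of $\Lambda$.} Let $\ell$ be the vertical ray of points of height at least $2$ above an interior point of $Q$. It lies in the interior of $P$. We claim that $\Gamma\ell$ and $C$ are at finite Hausdorff distance.

The hull $C$ contains the vertical geodesic from $\infty$ to the center of $B_0$, which is an image of $\infty$. Hence $\ell$ stays at bounded distance from $C$. For the converse, note that $\Lambda-\{\infty\}\subset W(B_0\cup\cdots\cup B_N)$, because $D\subset\Omega$. So $y_1^2+y_2^2$ is bounded on $\Lambda-\{\infty\}$. It is then bounded on $C$, as the regions $y_1^2+y_2^2\leq\mathrm{const}$ are convex in $\Hy$. The other horizontal coordinates are bounded on $P$. The height is bounded away from $0$ on $C\cap P$, for otherwise $\overline P\cap\Lambda$ would contain a point other than $\infty$. Thus $C\cap P$ stays at bounded distance from $\ell$, and the claim follows by applying $\Gamma$.

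\smallskip
{\it Third step: comparison of the hulls.} Let $\alpha$ multiply $y_3$ by $c'/c$ and leave the other coordinates, including the height, unchanged. This map is bi-Lipschitz on $\Hy$, takes $Q$ to $Q'$, and satisfies $\alpha g=g'\alpha$ for $g\in W$. Put $\ell'=\alpha(\ell)$ and define an equivariant bijection
$$
\phi:\Gamma\ell\to\Gamma'\ell',\qquad \phi(g\xi)=g'\alpha(\xi)\qquad(g\in\Gamma,\ \xi\in\ell).
$$
We show that, for each $R$, pairs at distance at most $R$ have images at bounded distance. By equivariance we may take the pair to be $\xi,\,g\eta$, where $\xi,\eta\in\ell$ and $\xi$ is at least as high as $\eta$.

If the height of $\xi$ is at most $2e^R$, then $\xi$ and $\eta$ lie in a fixed compact segment. By discreteness $g$ lies in a fixed finite set, and the bound follows. Otherwise $g\eta$ has height greater than $2$, so $g\eta\in WP$. As $g\eta$ is interior to $gP$, this forces $g\in W$. Then $\phi$ agrees with the Lipschitz map $\alpha$ at both $\xi$ and $g\eta$, and the bound follows again.

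The same argument applies to $\phi^{-1}$. By the second step, used for both threads, we obtain maps $C\to C'$ and $C'\to C$ that are inverse up to bounded error and send pairs at distance at most $1$ to pairs at bounded distance. Cutting geodesics into pieces of length at most $1$ shows that both maps are coarsely Lipschitz, so they are quasi-isometries. The boundaries of $C$ and $C'$ are $\Lambda$ and $\Lambda'$, and Theorem \ref{qi} completes the proof.
\end{pf}

\section{Wildness}

For an odd prime $p$, let $K\subset Z$ and $X$ be given by Lemma \ref{thread} for the $(2,p)$ torus knot, and let $\Lambda=\Lambda_p$ be the resulting $n$-knot. Put $Y=Z-K$. Then (see \cite{rolfsen})
$$
\pi_1(X)\cong\pi_1(Y)\cong\langle u,w\mid u^2=w^p\rangle .
$$
This group is not cyclic, since it maps onto $\Z/2*\Z/p$.

By Lemma \ref{slice} and $\operatorname{dist}(X,K)\geq\sqrt2$, we have $X\times\{0\}\subset D\subset Y\times A$. By Lemma \ref{omega}, the folding $gz\mapsto z$ is a well-defined continuous map $\Omega\to D$. Following it by the projection to $Y$ gives maps
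\begin{equation}\label{fold}
X\stackrel{i}{\longrightarrow}\Omega\stackrel{f}{\longrightarrow}Y,\qquad i(y)=(y,0),\qquad f(g(y,x))=y,
\end{equation}
where $g\in\Gamma$ and $(y,x)\in D$. The map $f$ is $\Gamma$-invariant, and $f\circ i$ is the inclusion, which is a homotopy equivalence.

\begin{theo}\label{wild}
The knot $\Lambda_p$ is locally flat at none of its points.
\end{theo}

\begin{pf}
Otherwise some limit point has a neighborhood $V$ with $V-\Lambda$ homotopy equivalent to a circle. Choose $g\in\Gamma$ with $g\,i(X)\subset V$. The homotopy equivalence $f\circ i=f\circ g\circ i$ factors through $V-\Lambda$. So $\pi_1(Y)$ is a quotient of $\Z$, a contradiction.
\end{pf}

\section{Double coverings}

By Alexander duality, the complement $\Omega$ of any $n$-knot $\Lambda$ is connected and has $H_1(\Omega)\cong\Z$. It therefore has exactly one connected double covering $\widetilde\Omega$. Let $\tau(\Lambda)$ be the set of primes that occur as orders of elements of $H_1(\widetilde\Omega)$. Equivalent knots have the same set $\tau$.

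\begin{lem}\label{torsion}
The set $\tau(\Lambda_p)$ contains $p$ and is finite.
\end{lem}

\begin{pf}
Let $\widetilde Y\to Y$ be the double covering given by $u\mapsto1$, $w\mapsto0$ in $\Z/2$. Its group is generated by $w$, $w_1=uwu^{-1}$ and $u^2$, with defining relations $w^p=u^2=w_1^p$. Hence $H_1(\widetilde Y)\cong\Z\oplus\Z/p$.

As $f$ is onto on fundamental groups, the pullback of $\widetilde Y$ by $f$ is connected, so it is $\widetilde\Omega$. The maps (\ref{fold}) lift to maps $\widetilde X\to\widetilde\Omega\to\widetilde Y$ whose composite is a homotopy equivalence, where $\widetilde X$ is the preimage of $X$ in $\widetilde Y$. So $\Z\oplus\Z/p$ embeds in $H_1(\widetilde\Omega)$, and $p\in\tau(\Lambda_p)$.

Since $f$ is $\Gamma$-invariant, $\Gamma$ acts on the pullback $\widetilde\Omega\subset\Omega\times\widetilde Y$ through the first factor. Lemma \ref{omega} then gives $\widetilde\Omega\cong\U(\Gamma,\widetilde D)$, where $\widetilde D$ and $\widetilde D_s$ are the preimages of $D$ and $D_s$. Take $L$ so large that the region $|y_1|,|y_2|<L$ contains all the closed balls $\overline B_j$. Pushing in the coordinates $y_1,y_2$ deforms $D$ onto its compact part $|y_1|,|y_2|\leq L$ and preserves each $D_s$. This part is semialgebraic, so it has a finite triangulation in which the $D_s$ cut out subcomplexes \cite[Theorem 9.2.1]{BCR}. Lifting the deformation and the triangulation, we find that $\widetilde\Omega$ is homotopy equivalent to $\U(\Gamma,E)$ for a finite complex $E$ with subcomplexes $E_s$.

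Now $S$ has only finitely many subsets. By Theorem \ref{davis}, $H_1(\widetilde\Omega)$ is therefore a direct sum of copies of finitely many finitely generated abelian groups. Only finitely many primes occur in its torsion.
\end{pf}

\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{omega} and Theorems \ref{sphere} and \ref{wild}, each $\Lambda_p$ is a wild $n$-knot and is the limit set of a geometrically finite Kleinian group. If the $\Lambda_p$ fell into finitely many equivalence classes, the union of the finite sets $\tau(\Lambda_p)$ would be finite. By Lemma \ref{torsion}, this union contains every odd prime. $\blacksquare$

\end{document}
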